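\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{Thm_conj}}
\newtheorem*{ThmB}{Theorem \ref{Thm_thick}}
\newtheorem*{ThmC}{Theorem \ref{Thm_dense}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MS}{\mathbb A}
\newcommand{\App}{\mathcal A}
\newcommand{\sW}{\overline W}
\newcommand{\Cf}{\mathcal C_f}
\newcommand{\Cp}{\mathcal C_p}
\newcommand{\HH}{\mathcal H}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{Convexity and branching in generalized affine buildings}
\author{Claude}
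\date{Autonomous unpublished manuscript}

\begin{abstract}
Analogs of Kostant's convexity theorem are known for simplicial affine buildings and for affine $\Lambda$-buildings which branch along every hyperplane. Hitzelberger conjectured a common generalization to $\Lambda$-buildings which are thick with respect to an arbitrary translation group $T$. We settle this conjecture for all root systems, all $\Lambda$ and all $T$. The conjectured formula holds once $T$ is replaced by the subgroup generated by its translations in root directions, and it fails whenever this subgroup is proper. We then go further in two directions. For irreducible buildings of rank at least two and of type other than $B_n$ and $I_2(2^j)$, only the residues at the two points involved have to be thick. For buildings with dense branching we also drop the assumption that the point is special, and obtain a formula in terms of half-open Demazure polytopes.
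\end{abstract}

\maketitle

\section{Introduction}

Let $G/K$ be a symmetric space of non-compact type and $x$ a point of a maximal flat through the base point. By a theorem of Kostant \cite{Kostant}, the Iwasawa projection maps $K.x$ onto the convex hull of the Weyl group orbit of $x$. For $p$-adic groups the corresponding image consists of the points of the convex hull which lie in one coset of a lattice, see \cite{Rapoport}. Hitzelberger \cite{Hit10} proved this for all thick simplicial affine buildings, and Parkinson and Ram \cite{PR} gave a combinatorial construction of the folded galleries involved. A version of Kostant's theorem over real closed fields is due to Appenzeller \cite{Appenzeller}.

The starting point of the present paper is \cite{Hit09}, where the question is studied for Bennett's affine $\Lambda$-buildings \cite{Bennett}.

\subsection*{Generalized affine buildings}
An affine $\Lambda$-building, or generalized affine building, is glued from copies of a model space $\MS\cong\Lambda^n$. The transition maps lie in a group $\sW T$, where $\sW$ is a finite reflection group and $T$ is a $\sW$-invariant group of translations. A hyperplane is \emph{special} if its reflection belongs to $\sW T$, and a point is special if all hyperplanes through it are. The building is \emph{thick with respect to $\sW T$} if it branches exactly along the special hyperplanes.

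Proper subgroups $T$ of $\MS$ occur naturally. For instance, the building of a split group over a valued field \cite{HIL} branches only at levels in the value group, and this group need not be cyclic or divisible.

\subsection*{Convexity}
Let $X$ be a generalized affine building. Identify an apartment $A$ with $\MS$, so that it has an origin $0$ and a fundamental Weyl chamber $\Cf$. Let $r$ be the retraction onto $A$ centered at the germ of $\Cf$ at $0$, and let $\rho$ be the retraction centered at the chamber at infinity $\partial(-\Cf)$. The analog of the projected $K$-orbit of $x\in A$ is
$$
\Sigma(x):=\rho(r^{-1}(\sW.x)).
$$
The main result of \cite{Hit09}, Theorem 8.12 there, states that $\Sigma(x)=\conv(\sW.x)$ if $X$ is thick and $T=\MS$. For general $T$ and special $x$, Conjecture 10.1 of the same paper predicts
\begin{equation}\label{Equ_conj}
\Sigma(x)=\conv(\sW.x)\cap(x+T).
\end{equation}
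Apart from $T=\MS$ and the simplicial case, it was proved in dimension one \cite[Theorem 10.2]{Hit09}. We answer the question in general. Let $T_0$ be the subgroup of $T$ generated by those elements of $T$ which are multiples of roots.

\begin{ThmA}
Let $X$ be thick with respect to $\sW T$. For every special $x\in A$,
$$
\Sigma(x)=\conv(\sW.x)\cap(x+T_0).
$$
Formula \eqref{Equ_conj} holds for all special $x$ if and only if $T=T_0$.
\end{ThmA}

Here $\Lambda$ need not be Archimedean and the root system need not be crystallographic. In the three cases known before one has $T=T_0$, and our proof does not rely on them. A counterexample to \eqref{Equ_conj} exists already in type $\widetilde A_2$, see Example \ref{Ex_counter}.

Thickness with respect to $\sW T$ is a condition on all hyperplanes of $X$. In higher rank it can be replaced by a condition on a single apartment, and in most types by a condition on two points.

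\begin{ThmB}
Let $X$ be any generalized affine building of irreducible type and rank at least two whose residue at $0$ is thick. The following are equivalent.
\begin{itemize}
\item[(a)] For each root, the levels of the corresponding hyperplanes along which $A$ branches form a subgroup of $\Lambda$.
\item[(b)] There is a subgroup $T'$ of $\MS$ such that $\Sigma(x)=\conv(\sW.x)\cap(x+T')$ for all $x\in A$ with thick residue.
\end{itemize}
Both hold whenever $\sW$ is not of type $B_n$ or $I_2(2^j)$.
\end{ThmB}

If $T=\MS$ then all points are special, so the theorem of \cite{Hit09} covers every $x\in A$. Our third result does the same whenever the special hyperplanes are dense. Non-special points behave differently: their image meets several cosets of $T_0$ and need not be $\sW$-invariant. For $x\in\Cf$ and $w\in\sW$ let $P_w(x)$ be the convex hull of the points $ux$ with $u\geq w$ in the Bruhat order. Let $P_w^\circ(x)$ be obtained from it by removing all faces which do not contain $wx$. In the setting of Theorem \ref{Thm_conj} the result reads as follows.

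\begin{ThmC}
If the special hyperplanes are dense in each parallel class, then for every $x\in\Cf$
$$
\Sigma(x)=\bigcup_{w\in\sW}P_w^\circ(x)\cap(wx+T_0).
$$
\end{ThmC}

For $\Lambda=\R$ and irreducible type the hypothesis only says that the set of special hyperplanes is not locally finite. It cannot be omitted, see Example \ref{Ex_discrete}.

\subsection*{Outline of proof}
The argument in \cite{Hit09}, which follows \cite{PR}, repeatedly pushes a point in a root direction as far as the convex hull allows. If the steps have to lie in $T$, a longest step need not exist. We use three other ingredients.

First, the image of $r^{-1}(\sW.x)$ does not depend on the chamber at infinity from which one retracts. This is proved by folding and unfolding, as in \cite{GL,KM}, and is close in spirit to the transfer of polygons in \cite{KLM}. Second, if we fix a point of $X$ and let the chamber at infinity run through a panel, the images of the point run through a root string. This takes the place of Littelmann's root operators \cite{Littelmann}. Third, every point of $\conv(\sW.x)\cap(x+T_0)$ can be reached from $x$ along finitely many root strings. Induction on the height is not available for general $\Lambda$. We use instead the cluster expansions of Fomin and Zelevinsky \cite{FZ}, which can be computed without any division.

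\subsection*{The paper is organized as follows}
Section \ref{Sec_model} deals with the model space and Section \ref{Sec_structure} with branching. The independence of the chamber at infinity is proved in Section \ref{Sec_retractions}, and root strings are constructed in Section \ref{Sec_strings}. The three theorems above are proved in Sections \ref{Sec_main}, \ref{Sec_thick} and \ref{Sec_dense}. Section \ref{Sec_groups} contains the consequence for double cosets, and Section \ref{Sec_loose} describes what remains open.

\section{The model space}\label{Sec_model}

\subsection{Definition and basic properties}
Let $R$ be a reduced, not necessarily crystallographic, root system with basis $B$, positive roots $R^+$ and Weyl group $\sW$. We write $\leq$ for the Bruhat order and $w_0$ for the longest element. Let $F\subset\R$ be a field containing all numbers $\alpha^\vee(\beta)$, and put $V=\mathrm{span}_F(R)$. We scale the invariant inner product so that it is $F$-valued on $V$. Given a totally ordered $F$-vector space $\Lambda\neq0$, the model space is $\MS=V\otimes_F\Lambda$. Linear forms on $V$ extend to $\Lambda$-valued forms on $\MS$. We put $W=\sW\ltimes\MS$.

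The hyperplanes and their reflections are
$$
H_{\alpha,k}=\{x:\alpha^\vee(x)=k\},\qquad r_{\alpha,k}(x)=s_\alpha x+k\alpha\qquad(\alpha\in R,\ k\in\Lambda).
$$
We also write $r_H$ for the reflection in $H$. For $\alpha\in R^+$ the \emph{positive side} of $H_{\alpha,k}$ is the half-apartment $\{\alpha^\vee\geq k\}$. A statement holds for \emph{small} $d\in\MS$ if there is $\varepsilon>0$ in $\Lambda$ such that it holds whenever $|\alpha^\vee(d)|<\varepsilon$ for all $\alpha\in B$.

Let $\Cf=\{x:\alpha^\vee(x)\geq0\text{ for }\alpha\in B\}$ and $\Cp=\sum_{\alpha\in B}\Lambda_{\geq0}\alpha$. As over the reals,
\begin{equation}\label{Equ_bruhat}
ud-vd\in\Cp\qquad\text{for }d\in\Cf\text{ and }u\leq v.
\end{equation}
For a finite set $Y\subset\MS$ put
$$
\conv(Y)=\{z\in\MS:\xi(z)\leq\max\xi(Y)\text{ for all }\xi\in V^*\}.
$$
Every form is $\sW$-conjugate to one which is non-negative on $B$. So \eqref{Equ_bruhat} gives
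\begin{equation}\label{Equ_conv}
\conv(\sW.x)=\bigcap_{w\in\sW}w(x-\Cp)\qquad\text{for }x\in\Cf .
\end{equation}
This is the set used in \cite{Hit09}, by Lemma 8.3 of that paper.

\subsection{Wall systems}

\begin{definition}
A \emph{wall system} is a set $\HH$ of hyperplanes which contains all $H_{\alpha,0}$ and is invariant under the reflection in each of its members. Put
$$
\Gamma_\alpha=\{k\in\Lambda:H_{\alpha,k}\in\HH\}
$$
and let $Q$ be the subgroup of $\MS$ generated by all $\Gamma_\alpha\alpha$. A point $x$ is \emph{special} if $\alpha^\vee(x)\in\Gamma_\alpha$ for all $\alpha\in R$. We call $\HH$ \emph{additive} if each $\Gamma_\alpha$ is a subgroup of $\Lambda$, and \emph{dense} if each $\Gamma_\alpha$ meets every non-empty open interval of $\Lambda$.
\end{definition}

The reflections in the members of $\HH$ generate $\sW\ltimes Q$. Hence $\Gamma_{w\alpha}=\Gamma_\alpha=-\Gamma_\alpha$, the set of special points is invariant under $\sW\ltimes Q$, and it contains $Q$. If $x$ is special then $\sW.x\subset x+Q$. To check that $x$ is special it suffices to consider $\alpha\in B$, because the corresponding reflections generate the stabilizer of $x$ in $W$. If $\HH$ is additive, then
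\begin{equation}\label{Equ_Q}
Q=\bigoplus_{\alpha\in B'}\Gamma_\alpha\alpha\qquad\text{for every basis $B'$ of $R$.}
\end{equation}
Indeed, the right hand side consists of special points, so it is invariant under $s_\alpha$ for $\alpha\in B'$. It is therefore $\sW$-invariant and contains every $\Gamma_\beta\beta$.

\begin{example}
For a $\sW$-invariant subgroup $T$ of $\MS$, the hyperplanes whose reflections lie in $\sW T$ form an additive wall system $\HH_T$. Here $\Gamma_\alpha=\{k:k\alpha\in T\}$ and $Q=T_0$.
\end{example}

\subsection{Decomposing the positive cone}
The next lemma is a version of the existence of cluster expansions \cite[Theorem 3.11]{FZ}. We need control of the coefficients, so we give a proof. It follows the usual induction for cluster expansions, phrased in terms of the Euler form as in \cite{RS}.

\begin{lemma}\label{Lem_cluster}
Let $\HH$ be additive. Every $\nu\in Q\cap\Cp$ is a finite sum $\sum k_j\beta_j$ with $\beta_j\in R^+$, $0<k_j\in\Gamma_{\beta_j}$ and $(\beta_i,\beta_j)\geq0$ for all $i,j$.
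\end{lemma}
\begin{proof}
An ordering $\alpha_1,\ldots,\alpha_n$ of $B$ determines a bilinear form $E$ on $V$ by
$$
E(v,v')+E(v',v)=(v,v'),\qquad E(\alpha_i,\alpha_j)=0\ \text{ for }i<j.
$$
We show by induction on $n$ that for every ordering there is an expansion with $E(\beta_i,\beta_j)\geq0$ for all $i,j$.

Put $\alpha=\alpha_1$, $s=s_\alpha$ and $\kappa=\frac12(\alpha,\alpha)$, and let $\omega(v)$ be the coefficient of $\alpha$ in $v$. Then
\begin{equation}\label{Equ_euler}
E(\alpha,v)=\kappa\,\omega(v),\qquad E(v,\alpha)=-\kappa\,\omega(sv).
\end{equation}
So $E(s\alpha_i,\alpha)=0$ for $i>1$, and hence $E(s\alpha_i,s\alpha_j)=E(s\alpha_i,\alpha_j)=0$ for $1<i<j$. Thus $E'(v,v')=E(sv,sv')$ is the form of the rotated ordering $\alpha_2,\ldots,\alpha_n,\alpha_1$.

Let $k=\max\{0,-\omega(s\nu)\}$ and $\nu'=s\nu+k\alpha$. By \eqref{Equ_Q} we have $k\in\Gamma_\alpha$ and $\nu'\in Q\cap\Cp$. Suppose that $\nu'=\sum k_j\beta_j$ is an expansion for $E'$. We claim that
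$$
\nu=k\alpha+\sum k_j\,s\beta_j
$$
is one for $E$, the first term being omitted if $k=0$. Certainly $E(s\beta_i,s\beta_j)\geq0$. If $k=0$, then $E'(\alpha,\nu')=-\kappa\,\omega(\nu)\leq0$. So no $\beta_j$ equals $\alpha$, and all $s\beta_j$ are positive. If $k>0$, then $\omega(\nu')=0$ and so $\omega(\beta_j)=0$ for all $j$. Again all $s\beta_j$ are positive, and \eqref{Equ_euler} gives $E(\alpha,s\beta_j)\geq0$ and $E(s\beta_j,\alpha)=0$. This proves the claim.

Now iterate the passage from $(E,\nu)$ to $(E',\nu')$. If at some step $k>0$, the new vector lies in the span of a proper subset of $B$, and it has an expansion by induction. Otherwise $\Cp$ contains the orbit of $\nu$ under the Coxeter element $s_{\alpha_n}\cdots s_{\alpha_1}$. The sum of this orbit is zero, as a Coxeter element fixes no non-zero vector. Hence $\nu=0$.
\end{proof}

\section{Local and global structure}\label{Sec_structure}

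Let $(X,\App)$ be a generalized affine building modeled on $\MS$, as in \cite[Definition 3.1]{Hit09}. We identify an apartment $A$ with $\MS$ by a fixed element of $\App$. By a \emph{chart} we mean any map $f\circ w$ with $f\in\App$ and $w\in W$. Unless a panel is mentioned, a \emph{germ} is the germ of a Weyl chamber at its base point. The group $W$ acts simply transitively on the germs of $\MS$.

We use the following facts from \cite{Hit09}: axiom (A2), Proposition 4.2, Proposition 4.5, Corollary 4.6, Theorem 4.12, items 4.15 and 4.16, and Corollary 4.19. For spherical buildings, which are not assumed to be thick, we refer to \cite{AB}.

\begin{itemize}
\item[(X1)] If the images of two charts $f,g$ meet, then $f^{-1}(g(\MS))$ is an intersection of finitely many half-apartments, and on it $g^{-1}f$ agrees with an element of $W$. For $f,g\in\App$ this element can be taken in $\sW T$.
\item[(X2)] The parallel classes of Weyl chambers form a spherical building $\partial X$, whose apartments correspond bijectively to those of $X$. The germs at a point $y$ form a spherical building $\Delta_yX$, the \emph{residue} at $y$. Its apartments are induced by the apartments containing $y$.
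\item[(X3)] Given a germ and a chamber $c$ of $\partial X$, some apartment contains the germ and has $c$ at infinity. Each point is the base of exactly one Weyl chamber in the class $c$.
\item[(X4)] Two Weyl chambers with the same base point and opposite germs lie in a common apartment.
\item[(X5)] Let $A'$ be an apartment and $c\notin\partial A'$ a chamber with a panel $p$ in $\partial A'$. Then there are a hyperplane $H$ of $A'$ with $p$ at infinity, and a half-apartment $M$ bounded by $H$ with $c$ at infinity, such that $M\cap A'=H$ and the union of $M$ with either half of $A'$ is an apartment.
\end{itemize}

Together with (X1), fact (X4) allows us to glue charts.
\begin{itemize}
\item[(X4$'$)] If $f(a)=g(a)$ and the germs of $f(a-\Cf)$ and $g(a+\Cf)$ are opposite, then some chart agrees with $f$ on $a-\Cf$ and with $g$ on $a+\Cf$.
\end{itemize}

The configuration $A'\cup M$ in (X5) is called a \emph{sundial} along $H$. We say that $A'$ \emph{branches} along $H$ if there is one. For a chart $g$ let $\HH(g)$ be the set of hyperplanes $H$ of $\MS$ such that $g(\MS)$ branches along $g(H)$. The other two apartments of a sundial along $g(H)$ have charts $g^+$ and $g^-$ with
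\begin{equation}\label{Equ_sundial}
g^+=g\ \text{ and }\ g^-=g\,r_H\ \text{ on the positive side of $H$},\qquad g^+=g^-\ \text{ on the negative side.}
\end{equation}

\begin{lemma}\label{Lem_branch}
Let $H$ be a hyperplane of an apartment $A'$ and $\pi$ the germ of a panel in $H$. Every germ $\mu\supset\pi$ which is not in $A'$ lies in the third half-apartment of a sundial along $H$. In particular $A'$ branches along $H$ if and only if $\pi$ is contained in at least three germs.
\end{lemma}
\begin{proof}
Let $y$ be the base point of $\pi$ and $S_1$ a Weyl chamber of $A'$ whose germ contains $\pi$. By (X3) some apartment contains $S_1$ and $\mu$. Its Weyl chamber $S$ with germ $\mu$ shares with $S_1$ a panel lying in $H$, and $\partial S\notin\partial A'$ because $S\not\subset A'$. So (X5) gives a sundial $A'\cup M$ along a hyperplane $H'$ parallel to $H$. Let $M_1$ be a half of $A'$ bounded by $H'$ and containing $y$. Then $S\subset M_1\cup M$ by (X3). As $\mu$ is not in $M_1$, it lies in $M$. Hence $y\in H'$ and $H'=H$. Conversely, each of the three half-apartments of a sundial along $H$ contains a germ with panel $\pi$.
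\end{proof}

Let $c$ be a chamber of $\partial X$. By (X3) there is a chart $g$ with $g(0)=0$ and $\partial g(-\Cf)=c$, and its restriction to $-\Cf$ is unique. A \emph{$c$-chart} is a chart which agrees with $g$ on a translate of $-\Cf$. Each apartment with $c$ at infinity has exactly one $c$-chart. By (X1) and (X3) the inverses of the $c$-charts fit together to a map
$$
h_c\colon X\to\MS,\qquad h_c(0)=0.
$$
For the chamber $c=\partial(-\Cf)$ of $\partial A$ this map is $\rho$.

\begin{definition}
Let $\HH$ be a wall system. We call $X$ \emph{$\HH$-thick} if $\HH(g)=\HH$ for all chambers $c$ of $\partial X$ and all $c$-charts $g$.
\end{definition}

\begin{lemma}\label{Lem_HT}
If $X$ is thick with respect to $\sW T$ in the sense of \cite[Definition 3.2]{Hit09}, then it is $\HH_T$-thick.
\end{lemma}
\begin{proof}
The atlas $\App$ is closed under composition with $\sW T$. By (X1) every chart $g$ with $g(0)=0$ therefore lies in $\App$, and then so does every $c$-chart. Hence a $c$-chart maps $\HH_T$ onto the set of special hyperplanes of its image. By hypothesis there is no branching along other hyperplanes, while a special hyperplane bounds a half-apartment which is the intersection of two apartments. Its panel germs thus lie in at least three germs, and Lemma \ref{Lem_branch} applies.
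\end{proof}

\section{Retractions}\label{Sec_retractions}

In this section and the next $X$ is $\HH$-thick for a wall system $\HH$, which need not be additive. The retraction $r$ restricts to the inverse of a chart fixing $0$ on each apartment containing its center. Hence (X1) gives
$$
r^{-1}(\sW.x)=\{f(x): f\text{ a chart},\ f(0)=0\}.
$$

Fix a chamber $c$ of $\partial X$. Let $y\in X$ and let $\gamma$ be the germ at $y$ of the Weyl chamber in the class $c$. Each germ $\mu$ at $y$ lies, together with $\gamma$, in the image of a $c$-chart. So the Weyl distance $\delta$ of $\Delta_yX$ is given by
\begin{equation}\label{Equ_delta}
\delta(\gamma,\mu)=v\iff h_c(\mu)\text{ is the germ of }h_c(y)-v\,\Cf .
\end{equation}

\begin{lemma}\label{Lem_panel}
Let $\pi$ be a panel germ of $X$ and $H$ the hyperplane containing $h_c(\pi)$. Exactly one germ containing $\pi$ is mapped by $h_c$ to the negative side of $H$. At least one is mapped to the positive side, and more than one if and only if $H\in\HH$.
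\end{lemma}
\begin{proof}
By \eqref{Equ_delta} the only germ mapped to the negative side is the projection of $\gamma$ to $\pi$. The rest is Lemma \ref{Lem_branch}, applied to the image of a $c$-chart containing $\pi$.
\end{proof}

Fix also a chart $f$. On each germ $\sigma$ of $\MS$ the map $h_cf$ agrees with a unique $\phi_\sigma\in W$. We call its linear part $u_\sigma\in\sW$ the \emph{direction} of $h_cf$ at $\sigma$. For the germ of $a+\Cf$ we write $\phi_a$ and $u_a$. The following is a variant of the covering properties in \cite[Section 6]{Hit09}.

\begin{lemma}\label{Lem_finite}
There is a finite set $\mathcal F$ of hyperplanes such that $\phi_\sigma=\phi_{\sigma'}$ whenever $\sigma$ and $\sigma'$ lie on the same side of each member of $\mathcal F$.
\end{lemma}
\begin{proof}
Let $y$ be the base point of $f(\sigma)$ and let $\gamma$ be as above. Put $A'=f(\MS)$. A germ of $A'$ at $y$ which is not opposite $\gamma$ has a neighbor in $A'$ which is farther from $\gamma$. Hence $f(\sigma)$ lies on a minimal gallery from $\gamma$ to an opposite germ in $A'$. By (X4) and the convexity of apartments of $\Delta_yX$, the germ $f(\sigma)$ lies in the apartment spanned by $c$ and some chamber of $\partial A'$ opposite $c$. There are finitely many such apartments. The preimage of each of them under $f$ is empty or cut out by finitely many hyperplanes, and on it $h_cf$ is given by a single element of $W$. Let $\mathcal F$ consist of all these hyperplanes.
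\end{proof}

We consider two kinds of moves from a germ $\sigma$ of $\MS$ to a germ $\sigma'$.
\begin{itemize}
\item A \emph{crossing}: $\sigma$ and $\sigma'$ are adjacent germs at one point, and $\sigma$ is on the negative side of the hyperplane between them.
\item A \emph{slide}: $\sigma$ is the germ of some $a+\Cf$, the germ $\sigma'$ is contained in $a+\Cf$, and $\phi_{\sigma'}=\phi_\sigma$.
\end{itemize}
A minimal gallery leads from any germ at $b$ to the germ of $b+\Cf$ by crossings.

\begin{lemma}\label{Lem_moves}
If $b-a\in\Cf$, then finitely many moves lead from the germ of $a+\Cf$ to the germ of $b+\Cf$. For fixed $b$ and small $b-a\in\Cf$ one has $h_cf(b)=\phi_a(b)$.
\end{lemma}
\begin{proof}
Walk from $a$ to $b$ parallel to the edges of $\Cf$ and subdivide the walk where it passes through members of $\mathcal F$. This reduces the first claim to the case that no member of $\mathcal F$ separates $a$ and $b$ strictly. For small $b-a$ we are in this case anyway.

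Let $\sigma'$ be the germ at $b$ which lies, for $\beta\in R^+$, on the positive side of $H_{\beta,\beta^\vee(b)}$ if $\beta^\vee(b-a)=0$ and on the negative side otherwise. If a hyperplane does not separate $a$ and $b$ strictly, then $\sigma'$ and the germ of $a+\Cf$ lie on the same side of it. This applies to the members of $\mathcal F$ and to the hyperplanes through $a$. So $\sigma'$ is reached by a slide, and both claims follow.
\end{proof}

\begin{prop}\label{Prop_fold}
Let $b-a\in\Cf$.
\begin{enumerate}
\item Each move either leaves $\phi_\sigma$ unchanged, or multiplies it on the left by the reflection in a member of $\HH$ and strictly lowers $u_\sigma$ in the Bruhat order.
\item One has $h_cf(b)-h_cf(a)=\sum v_id_i$ with $d_i\in\Cf$, $\sum d_i=b-a$ and $v_i\geq u_b$.
\item If $f(0)=0$ and $x\in\Cf$, then $\phi_x\in\sW\ltimes Q$ and $h_cf(x)\in\conv(\sW.x)$.
\end{enumerate}
\end{prop}
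\begin{proof}
Consider a crossing of $H=H_{\beta,k}$ with $\beta\in R^+$. The maps $\phi_\sigma$ and $\phi_{\sigma'}$ agree on a panel germ in $H$. If they differ, then $\phi_{\sigma'}=\phi_\sigma r_H$, so $f(\sigma)$ and $f(\sigma')$ have the same image under $h_c$. By Lemma \ref{Lem_panel} we get $\phi_\sigma(H)\in\HH$, and $\phi_\sigma$ maps the negative side of $H$ to the positive side of $\phi_\sigma(H)$. Thus $u_\sigma\beta$ is negative and $u_\sigma s_\beta<u_\sigma$. This is (1).

For (2), add up the displacements during the slides in Lemma \ref{Lem_moves}. If $f(0)=0$ then $\phi_0\in\sW$, and (3) follows from (1), (2), \eqref{Equ_bruhat} and \eqref{Equ_conv}.
\end{proof}

\begin{prop}\label{Prop_transfer}
Let $f(0)=0$, let $x\in\Cf$ and let $c'$ be any chamber of $\partial X$. There is a chart $f'$ with $f'(0)=0$ such that $h_{c'}f'=h_cf$ on the germ of $x+\Cf$. In particular
$$
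h_c(r^{-1}(\sW.x))=\Sigma(x)\qquad\text{for every chamber $c$ of }\partial X.
$$
\end{prop}
\begin{proof}
Choose moves, with respect to $c$ and $f$, from the germ of $\Cf$ to that of $x+\Cf$. All germs which occur are based in $\Cf$. For each of them, say $\sigma$, we construct a chart $f'$ with $f'(0)=0$ and $h_{c'}f'=\phi_\sigma$ on $\sigma$. For the first germ take $g\phi_0$, where $g$ is a $c'$-chart containing $0$. Now suppose that $f'$ is given for $\sigma$, let $a$ be the base point of $\sigma$, and let $\sigma'$ be the next germ.

Suppose that the move is a slide. Choose a $c'$-chart $g$ containing $f'(\sigma)$. Then $g\phi_\sigma=f'$ on $\sigma$. By (X4$'$) some chart $f''$ agrees with $f'$ on $a-\Cf$ and with $g\phi_\sigma$ on $a+\Cf$. The first set contains $0$ and the second contains $\sigma'$. So $f''(0)=0$ and $h_{c'}f''=\phi_\sigma=\phi_{\sigma'}$ on $\sigma'$.

Suppose that the move crosses a hyperplane $H$ in the panel germ $\pi$. We have $h_{c'}f'(\sigma)=h_cf(\sigma)$, and $f(\sigma')$ is a second germ containing $f(\pi)$. By Lemma \ref{Lem_panel}, applied to $c$ and to $c'$, there is a germ $\mu\neq f'(\sigma)$ containing $f'(\pi)$ with $h_{c'}(\mu)=h_cf(\sigma')$. By Lemma \ref{Lem_branch} some chart $f''$ agrees with $f'$ on the negative side of $H$ and maps $\sigma'$ to $\mu$. As $a\in\Cf$, this side contains $0$. So $f''$ has the required properties.
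\end{proof}

\section{Root strings}\label{Sec_strings}

Fix $\alpha\in B$ and a chamber $c$ of $\partial X$. For a $c$-chart $g$ the chambers $c$ and $\partial g(-s_\alpha\Cf)$ share a panel $p$, which does not depend on $g$. Let $\mathcal P$ be the set of chambers containing $p$. We call an arbitrary chart $g$ \emph{adapted} if $\partial g(-\Cf)$ and $\partial g(-s_\alpha\Cf)$ belong to $\mathcal P$. Every apartment with $p$ at infinity has adapted charts, and they may be composed with translations and with $s_\alpha$.

Let $\psi_k\colon\MS\to\MS$ be the identity on the positive side of $H_{\alpha,k}$ and $r_{\alpha,k}$ on the negative side.

\begin{lemma}\label{Lem_rankone}
Let $g$ be adapted. Up to additive constants, the maps $h_{c'}g$ with $c'\in\mathcal P$ are exactly the identity, $s_\alpha$, and the maps $\psi_k$ with $H_{\alpha,k}\in\HH(g)$.
\end{lemma}
\begin{proof}
The two chambers of $\mathcal P$ in $\partial g(\MS)$ give the identity and $s_\alpha$. By (X5) the others are the chambers $c'=\partial g^\pm(-\Cf)$ coming from the sundials along hyperplanes $g(H_{\alpha,k})$. For such a chamber $h_{c'}g^+$ and $h_{c'}g^-$ are the same translation. By \eqref{Equ_sundial}, $h_{c'}g$ is $\psi_k$ followed by this translation.
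\end{proof}

\begin{prop}\label{Prop_string}
For every $y\in X$ there is $b\in\MS$ with $\alpha^\vee(b)\geq0$ and
$$
\{h_{c'}(y):c'\in\mathcal P\}=\{s_\alpha b\}\cup\{b-k\alpha: k\in\Gamma_\alpha,\ 0\leq k\leq\alpha^\vee(b)\}.
$$
\end{prop}
\begin{proof}
We first move $y$ into an apartment which contains $0$ and has $p$ at infinity. Let $g_1$ and $g_2$ be $c$-charts with $g_1(0)=0$ and $g_2(z)=y$, and let $e=\partial g_2(-s_\alpha\Cf)$. There is an apartment $A'$ with $c$ and $e$ at infinity which either equals $g_1(\MS)$ or belongs to a sundial on $g_1(\MS)$ along some $g_1(H_{\alpha,k})$.

The set $g_2^{-1}(A')$ contains translates of $-\Cf$ and $-s_\alpha\Cf$. It is therefore defined by finitely many inequalities $\beta^\vee\leq k_\beta$ with $\beta\in R^+\setminus\{\alpha\}$. So it contains $z+v$ if $\alpha^\vee(v)=0$ and the other simple coroots are sufficiently negative on $v$. Put $y'=g_2(z+v)$. The maps in Lemma \ref{Lem_rankone} commute with the translation by $v$. Hence
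$$
h_{c'}(y')=h_{c'}(y)+v\qquad\text{for all }c'\in\mathcal P.
$$

Any two points of a sundial lie in one of its three apartments. So there is an adapted chart $g$ with $g(0)=0$ and $g(b+v)=y'$ for some $b$, and we may assume $\alpha^\vee(b)\geq0$. As $g$ fixes $0$, we have $\HH(g)=\HH$. Since $h_{c'}(0)=0$, Lemma \ref{Lem_rankone} shows that the values $h_{c'}(y)$ are $b$, $s_\alpha b$ and $\psi_k(b)-\psi_k(0)$ for $k\in\Gamma_\alpha$. The last expression is $b$ for $k<0$, it is $b-k\alpha$ for $0\leq k\leq\alpha^\vee(b)$, and it is $s_\alpha b$ for $k>\alpha^\vee(b)$.
\end{proof}

A set of special points is \emph{$\alpha$-saturated} if together with $z$ it contains $z-k\alpha$ for all $k\in\Gamma_\alpha$ between $0$ and $\alpha^\vee(z)$, both included. Such a set is $s_\alpha$-invariant.

\begin{corollary}\label{Cor_string}
If $\HH$ is additive and $h_c(y)$ is special, then $\{h_{c'}(y):c'\in\mathcal P\}$ is $\alpha$-saturated.
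\end{corollary}
\begin{proof}
The point $b$ is special, so $\alpha^\vee(b)\in\Gamma_\alpha$. The set thus consists of all points of $b+\Gamma_\alpha\alpha$ between $b$ and $s_\alpha b$.
\end{proof}

\section{The main result}\label{Sec_main}

\begin{thm}\label{Thm_main}
Let $X$ be $\HH$-thick for an additive wall system $\HH$. For every special $x\in A$,
$$
\Sigma(x)=\conv(\sW.x)\cap(x+Q).
$$
\end{thm}
\begin{proof}
Since $\sW.x\subset x+Q$, we may assume $x\in\Cf$, and the inclusion ``$\subset$'' follows from Proposition \ref{Prop_fold}(3). In particular $\Sigma(x)$ consists of special points. By Proposition \ref{Prop_transfer} and Corollary \ref{Cor_string} it is $\alpha$-saturated for all $\alpha\in B$. It is therefore $\sW$-invariant, and hence $\beta$-saturated for all $\beta\in R$.

It remains to show that $\Sigma(x)$ contains each $z\in\Cf$ with $x-z\in Q\cap\Cp$. Write $x-z=\sum_{j=1}^mk_j\beta_j$ as in Lemma \ref{Lem_cluster}, and put $z_j=z+\sum_{i\leq j}k_i\beta_i$. Since $z\in\Cf$ and $(\beta_i,\beta_j)\geq0$, we have $\beta_j^\vee(z_j)\geq2k_j$. So $z_j\in\Sigma(x)$ implies $z_{j-1}\in\Sigma(x)$. As $z_m=x$ lies in $\Sigma(x)$, so does $z_0=z$.
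\end{proof}

\begin{thm}\label{Thm_conj}
Let $X$ be thick with respect to $\sW T$. Then $\Sigma(x)=\conv(\sW.x)\cap(x+T_0)$ for every special $x\in A$. Formula \eqref{Equ_conj} holds for all special $x$ if and only if $T=T_0$.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{Lem_HT} and Theorem \ref{Thm_main}. Suppose that $x\in T\setminus T_0$. Then $x$ is special, because $\alpha^\vee(x)\alpha=x-s_\alpha x\in T$. The origin lies in $\conv(\sW.x)\cap(x+T)$ but not in $x+T_0$, so \eqref{Equ_conj} fails for $x$.
\end{proof}

\begin{example}\label{Ex_counter}
Let $X$ be a thick simplicial building of type $\widetilde A_2$, with $\Lambda=\R$ and walls $H_{\alpha,k}$ for $k\in\Z$. Let $T$ be the lattice of all vertices of $\MS$, and close the atlas under $\sW T$. Since $T\cap\R\alpha=\Z\alpha$, the building is thick with respect to $\sW T$, and $T_0$ has index three in $T$. For a neighbor $x$ of $0$, formula \eqref{Equ_conj} would give $0\in\Sigma(x)$. This is impossible because both retractions preserve the types of vertices.
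\end{example}

\section{Buildings with a thick point}\label{Sec_thick}

In this section $X$ is any generalized affine building such that $R$ is irreducible of rank at least two and $\Delta_0X$ is thick. Let $\HH$ be the set of hyperplanes along which $A$ branches. By Lemma \ref{Lem_branch}, the residue at $x\in A$ is thick if and only if all hyperplanes through $x$ lie in $\HH$.

The next proof adapts the propagation of thick walls in Euclidean buildings, see \cite[Section 4.9]{KL} and \cite[Section 4]{KW}.

\begin{prop}\label{Prop_auto}
The set $\HH$ is a wall system and $X$ is $\HH$-thick.
\end{prop}
\begin{proof}
Suppose that two charts $g,g'$ agree on a half-apartment bounded by $H$. A hyperplane which is not parallel to $H$ has a panel germ in this half-apartment. By Lemma \ref{Lem_branch} it lies in $\HH(g)$ if and only if it lies in $\HH(g')$. Applying this to the sequence $g,g^+,g^-,g\,r_H$ of \eqref{Equ_sundial}, we obtain for every chart $g$ that
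\begin{equation}\label{Equ_reflect}
H,H'\in\HH(g)\text{ not parallel}\ \Longrightarrow\ r_H(H')\in\HH(g).
\end{equation}

Call $g$ \emph{good} if $\HH(g)=\HH$. We claim that a chart $g'$ which agrees with a good chart $g$ on a half-apartment is good. Let $H_{\alpha,k}$ bound this half-apartment. Only hyperplanes $H'$ parallel to it need to be checked. Choose a root $\beta$ which is neither proportional nor orthogonal to $\alpha$. Then $H_{\beta,0}$ lies in both $\HH(g)$ and $\HH(g')$. By \eqref{Equ_reflect} each of these sets contains $H'$ if and only if it contains $s_\beta H'$. As $s_\beta H'$ is not parallel to $H_{\alpha,k}$, the claim follows.

For good $g$ and $H\in\HH$ the charts $g^+$, $g^-$ and $g\,r_H$ are therefore good. So $r_H(\HH)=\HH$, and $\HH$ is a wall system.

Let $g$ be good with $g(0)=0$, and let $c$ be a chamber with a panel in $\partial g(\MS)$. By (X5) some chart with $c$ at infinity agrees with $g$ on a half-apartment containing $0$. Composing it with an element of $\sW$ gives a good $c$-chart fixing $0$. By induction along galleries every chamber $c$ has a good $c$-chart.

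Finally let $g$ be a good $c$-chart with image $A'$, and let $A''\neq A'$ be another apartment with $c$ at infinity. Choose adjacent chambers $e\in\partial A'\cap\partial A''$ and $e'\in\partial A''\setminus\partial A'$. The projection of a common chamber of $\partial A'$ and $\partial A''$ to the panel $e\cap e'$ lies in both apartments, so it is $e$. By (X5) some apartment contains the half of $A'$ on the side of $e$ and has $e'$ at infinity. Its $c$-chart is good, and it shares more chambers at infinity with $A''$ than $A'$ does. After finitely many steps we find that the $c$-chart of $A''$ is good.
\end{proof}

\begin{thm}\label{Thm_thick}
Under the assumptions of this section the following are equivalent.
\begin{itemize}
\item[(a)] $\HH$ is additive.
\item[(b)] There is a subgroup $T'$ of $\MS$ such that $\Sigma(x)=\conv(\sW.x)\cap(x+T')$ for all $x\in A$ with thick residue.
\end{itemize}
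Both hold, with $T'=Q$, whenever $\sW$ is not of type $B_n$ or $I_2(2^j)$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop_auto} and Theorem \ref{Thm_main}, (a) implies (b) with $T'=Q$. Let $G_\beta$ be the group generated by $\Gamma_\beta$. Since the points of $G_\beta\beta\subset Q$ are special,
\begin{equation}\label{Equ_G}
\alpha^\vee(\beta)\,G_\beta\subset\Gamma_\alpha\qquad\text{for all }\alpha,\beta\in R.
\end{equation}

Suppose that $\sW$ is not of type $B_n$ or $I_2(2^j)$. Then each root $\alpha$ has a conjugate $\beta$ at angle $\pi/m$ for some odd $m\geq3$. In rank two this is clear, and in higher rank $\alpha$ is conjugate to a simple root on an edge with label $3$ of the Coxeter diagram. With $\tau=2\cos(\pi/m)$, inclusion \eqref{Equ_G} reads $\tau G_\alpha\subset\Gamma_\alpha\subset G_\alpha$. As $m$ is odd, $\tau$ is an algebraic unit, so $\tau^{-1}\in\Z[\tau]$. Hence $\tau G_\alpha=G_\alpha$, and (a) holds.

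Now let the type be arbitrary and assume (b). If all $G_\beta$ are zero there is nothing to prove. Otherwise none is zero, by \eqref{Equ_G} and irreducibility. Fix $\alpha\in B$ and $0<k\in G_\alpha$. Choose positive $k_\beta\in G_\beta$, constant on $\sW$-orbits, with $k_\alpha=k$. Put $x=\sum_{\beta\in R^+}k_\beta\beta\in Q$. Then $\beta^\vee(x)=2k_\beta>0$ for $\beta\in B$, so $x-k\alpha$ is the midpoint of $x$ and $s_\alpha x$. We show that
\begin{equation}\label{Equ_edge}
x-k\alpha\in\Sigma(x)\iff k\in\Gamma_\alpha.
\end{equation}
Together with (b) this gives $\Gamma_\alpha=\{k\in G_\alpha:k\alpha\in T'\}$, which is a group.

If $k\in\Gamma_\alpha$, then $x-k\alpha=\psi_k(x)-\psi_k(0)$ lies in $\Sigma(x)$ by Lemma \ref{Lem_rankone} and Proposition \ref{Prop_transfer}. Conversely let $x-k\alpha=\rho f(x)$ with $f(0)=0$. For small $d$ in the interior of $\Cf$ we have $\rho f(d)=u_0d$ and $x-d\in\Cf$. Proposition \ref{Prop_fold}(2) gives
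$$
k\alpha=(d-u_0d)+\sum(d_i-v_id_i).
$$
All terms lie in $\Cp$, so $d-u_0d\in\Lambda\alpha$. By \eqref{Equ_bruhat} this excludes $u_0\geq s_\beta$ for $\beta\in B\setminus\{\alpha\}$. Thus $\phi_0=u_0\in\{1,s_\alpha\}$. By Proposition \ref{Prop_fold}(1), $\phi_x$ is $1$, $s_\alpha$, or $r_{\alpha,l}s_\alpha$ with $l\in\Gamma_\alpha$. Since $\phi_x(x)=x-k\alpha$, we are in the last case and $k=-l\in\Gamma_\alpha$.
\end{proof}

\section{Non-special points}\label{Sec_dense}

Throughout this section $X$ is $\HH$-thick, where $\HH$ is additive and dense.

\subsection{Demazure polytopes}
For $w\in\sW$, $x\in\Cf$ and $\xi\in V^*$ put
$$
m_w(\xi,x)=\max_{u\geq w}\xi(ux),\qquad P_w(x)=\conv\{ux:u\geq w\}.
$$
Let $P^\circ_w(x)$ be the set of $z\in P_w(x)$ such that, for all $\xi\in V^*$,
$$
\xi(z)=m_w(\xi,x)\ \Longrightarrow\ \xi(wx)=m_w(\xi,x).
$$
For integral weights the $P_w(x)$ are, up to $w_0$, the weight polytopes of Demazure modules studied by Besson, Jeralds and Kiers \cite{BJK}. The linearity of their inequalities in $x$, the comparison of two such polytopes along a root line, and the description of their faces all appear there. We prove what we need for general $R$ and $\Lambda$.

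A \emph{chamber} of $V^*$ is a closed chamber of the arrangement defined by the roots.

\begin{lemma}\label{Lem_support}
\begin{enumerate}
\item Let $\alpha\in B$ and $w'=s_\alpha w>w$. Then $\{u:u\geq w\}$ is invariant under left multiplication by $s_\alpha$, and $m_w(\xi,x)=m_{w'}(\xi,x)$ if $\xi(\alpha)\leq0$.
\item For each $w$ and each chamber $D$ of $V^*$ there is $u\geq w$ with $m_w(\xi,x)=\xi(ux)$ for all $\xi\in D$ and all $x\in\Cf$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the lifting property, the elements above $w$ are the elements $u$ and $s_\alpha u$ with $u\geq w'$ and $s_\alpha u<u$. For these $s_\alpha ux-ux\in\Lambda_{\geq0}\alpha$, which gives (1). Part (2) is trivial for $w_0$ and follows from (1) by downward induction: if $\alpha$ is non-negative on $D$, use $m_w(\xi,x)=m_{w'}(\xi\circ s_\alpha,x)$.
\end{proof}

In particular $m_w(\xi,x)$ is linear in $x\in\Cf$. Moreover $P_w(x)$ is cut out by finitely many forms, namely generators of the edges of the chambers of $V^*$.

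\subsection{Prescribing the last direction}
For special $x\in\Cf$ let $Z_w(x)$ be the set of points $h_cf(x)$, where $f$ is a chart with $f(0)=0$ and $u_x\geq w$. By Proposition \ref{Prop_transfer} this set does not depend on $c$.

\begin{prop}\label{Prop_Z}
For special $x\in\Cf$ one has $P_w(x)\cap(x+Q)\subset Z_w(x)$.
\end{prop}
\begin{proof}
For $w=w_0$ the left hand side is $\{w_0x\}$, and we may take the chart $w_0$ of $A$. Otherwise choose $\alpha\in B$ with $w'=s_\alpha w>w$, and assume the claim for $w'$.

The set $Z_w(x)$ is $\alpha$-saturated. Indeed, for $c'\in\mathcal P$ the map $h_{c'}f-h_cf$ takes values in $\Lambda\alpha$, by Proposition \ref{Prop_string}. So the direction of $h_{c'}f$ at the germ of $x+\Cf$ is $u_x$ or $s_\alpha u_x$. Now apply Lemma \ref{Lem_support}(1) and Corollary \ref{Cor_string}.

Let $z\in P_w(x)\cap(x+Q)$. Both sides of the claim are $s_\alpha$-invariant, so we may assume $\alpha^\vee(z)\leq0$. It suffices to find $k\in\Gamma_\alpha$ with $k\geq0$ and $z-k\alpha\in P_{w'}(x)$. For then $z-k\alpha\in Z_{w'}(x)\subset Z_w(x)$, and saturation gives $z\in Z_w(x)$.

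Write $m=m_{w'}(\cdot,x)$. Let $t\geq0$ be maximal in $\Lambda$ with $z^*=z-t\alpha\in P_w(x)$. By Lemma \ref{Lem_support}(1) we have $\xi(z^*)\leq m(\xi)$ whenever $\xi(\alpha)\leq0$, and equality holds for some form $\eta$ with $\eta(\alpha)=-1$. If $\xi(\alpha)=1$, then
\begin{equation}\label{Equ_sub}
\xi(z^*)+m(\eta)=(\xi+\eta)(z^*)\leq m(\xi+\eta)\leq m(\xi)+m(\eta).
\end{equation}
Hence $z^*\in P_{w'}(x)$. Suppose first that $\xi(z^*)<m(\xi)$ whenever $\xi(\alpha)=1$. Then $z^*+l\alpha\in P_{w'}(x)$ for small $l\geq0$. We take $k=0$ if $t=0$, and otherwise we use density to choose $k\in\Gamma_\alpha$ slightly below $t$.

Suppose now that $\xi(z^*)=m(\xi)$ for some $\xi$ with $\xi(\alpha)=1$. We show that $t\in\Gamma_\alpha$, so that we can take $k=t$. Put $\zeta=\xi+\eta$ and
$$
Y=\{ux:u\geq w',\ \zeta(ux)=m(\zeta)\}.
$$
Equality holds throughout \eqref{Equ_sub}. Thus $\zeta(z^*)=m(\zeta)$, and $\xi$ is constant on $Y$. Let $B'$ be the basis of the positive system
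$$
\{\beta\in R:\zeta(\beta)<0\}\cup\{\beta\in R^+:\zeta(\beta)=0\},
$$
and let $J=B'\cap\ker\zeta\subset R^+$. The simple root $\alpha$ is a non-negative combination of $J$, so $\alpha\in J$. Let $\omega\in V^*$ be the coefficient of $\alpha$ with respect to $B'$.

We claim that $\omega$ is constant on $Y$. Apply Lemma \ref{Lem_support}(2) to $w'$ and the chamber of forms which are non-positive on $B'$. This chamber contains $\zeta$, so we obtain $v^*\in Y$ with
\begin{equation}\label{Equ_vstar}
v-v^*\in\textstyle\sum_{\beta\in J}\Lambda_{\geq0}\beta\qquad\text{for all }v\in Y.
\end{equation}
Let $v=ux\in Y$ with $u\geq w'$, and suppose that $\beta^\vee(v)>0$ for some $\beta\in J$. Then $s_\beta u>u$, so $s_\beta v\in Y$. As $\xi$ is constant on $Y$, we get $\xi(\beta)=0$. Hence $\beta\neq\alpha$ and $\omega(s_\beta v)=\omega(v)$. After finitely many such steps we reach a point $v\in Y$ with $\beta^\vee(v)\leq0$ for all $\beta\in J$. This point is antidominant for some positive system containing $J$. Since $v^*\in\sW.v$, the vector $v^*-v$ lies in the positive cone of that system. By \eqref{Equ_vstar} so does $v-v^*$. Thus $v=v^*$, which proves the claim.

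For small rational $\varepsilon>0$ each of the forms $\zeta\pm\varepsilon\omega$ lies in a chamber containing $\zeta$. By Lemma \ref{Lem_support}(2) and the claim, $m(\zeta\pm\varepsilon\omega)=m(\zeta)\pm\varepsilon\,\omega(v^*)$. As $z^*\in P_{w'}(x)$ and $\zeta(z^*)=m(\zeta)$, this forces $\omega(z^*)=\omega(v^*)$. Finally $z-v^*\in Q$, and \eqref{Equ_Q} gives $t=\omega(z-v^*)\in\Gamma_\alpha$.
\end{proof}

The next lemma is the building version of the non-emptiness of intersections of opposite Bruhat cells \cite{Deodhar}.

\begin{lemma}\label{Lem_spherical}
Let $\gamma,\mu$ be chambers of a thick spherical building and let $w\leq v=\delta(\gamma,\mu)$. There is a chamber $\mu'$ opposite $\mu$ with $\delta(\gamma,\mu')=ww_0$.
\end{lemma}
\begin{proof}
Let $s$ be a simple reflection. If a chamber has distance $a$ from $\gamma$, the distances of its $s$-neighbors form the set $\{as\}$ if $as>a$ and the set $\{a,as\}$ otherwise. The chambers opposite $\mu$ are the ends of the galleries from $\mu$ whose type is a fixed reduced word for $w_0$. So the set of their distances from $\gamma$ depends only on $v$, and it suffices to find one triple with the required distances.

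We use induction on the length of $v$, the case $v=1$ being trivial. Let $sv<v$ and let $w^-$ be the smaller of $w$ and $sw$. Then $w^-\leq sv$. So there are opposite chambers $\mu,\mu'$ and a chamber $\gamma'$ with $\delta(\gamma',\mu)=sv$ and $\delta(\gamma',\mu')=w^-w_0$. Every $s$-neighbor $\gamma$ of $\gamma'$ satisfies $\delta(\gamma,\mu)=v$. Since $w^-w_0$ is the larger of $ww_0$ and $sww_0$, both of these occur as $\delta(\gamma,\mu')$.
\end{proof}

\subsection{The image for an arbitrary point}

\begin{thm}\label{Thm_dense}
Let $X$ be $\HH$-thick for an additive and dense wall system $\HH$. For every $x\in\Cf$,
$$
\Sigma(x)=\bigcup_{w\in\sW}P_w^\circ(x)\cap(wx+Q).
$$
\end{thm}
\begin{proof}
We take $c=\partial(-\Cf)$, so that $h_c=\rho$. Let $z=\rho f(x)$ with $f(0)=0$. Choose a small $d\in\Cf$ which is annihilated by the same simple coroots as $x$. Then $x'=x-d\in\Cf$. Put $w=u_{x'}$ and $z'=\rho f(x')$. By Lemma \ref{Lem_moves} we have $z=\phi_{x'}(x)=z'+wd$, and $z\in wx+Q$ by Proposition \ref{Prop_fold}(3). For every $\xi$, Proposition \ref{Prop_fold}(2) and the linearity of $m_w$ give
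$$
\xi(z)\leq m_w(\xi,x')+\xi(wd)\leq m_w(\xi,x).
$$
If $\xi(z)=m_w(\xi,x)$, then the linear function $a\mapsto m_w(\xi,a)-\xi(wa)$ on $\Cf$ vanishes at $d$. It is a non-negative combination of simple coroots, so it also vanishes at $x$. Hence $z\in P_w^\circ(x)$.

Conversely let $z\in P_w^\circ(x)\cap(wx+Q)$. By density there are special points $x'\in\Cf$ for which $d=x-x'$ lies in $\Cf$ and is as small as we like. Put $z'=z-wd\in x'+Q$. Consider the finitely many forms $\xi$ which cut out $P_w(x')$. If $\xi(z)<m_w(\xi,x)$, then $\xi(z')<m_w(\xi,x')$ for small $d$. Otherwise $\xi(z)=\xi(wx)$, and so $\xi(z')=\xi(wx')\leq m_w(\xi,x')$. We may therefore assume $z'\in P_w(x')$.

By Proposition \ref{Prop_Z} there is a chart $f$ with $f(0)=0$, $\rho f(x')=z'$ and $u_{x'}\geq w$. As $z'$ is special, the residue at $f(x')$ is thick by Lemma \ref{Lem_panel}. Let $\mu$ be the germ of $f(x'-\Cf)$, and let $\gamma$ be the germ at the same point in the class $c$. By \eqref{Equ_delta}, $\delta(\gamma,\mu)$ is the direction of $\rho f$ at the germ of $x'-\Cf$. So $\delta(\gamma,\mu)\geq u_{x'}\geq w$ by Proposition \ref{Prop_fold}(1). Lemma \ref{Lem_spherical} yields a germ $\mu'$ opposite $\mu$ which $\rho$ maps to the germ of $z'+w\,\Cf$. Let $g$ be a $c$-chart containing $\mu'$. By (X4$'$) there is a chart $f'$ which agrees with $f$ on $x'-\Cf$ and satisfies $f'(x'+a)=g(z'+wa)$ for $a\in\Cf$. Then $f'(0)=0$ and $\rho f'(x)=z'+wd=z$.
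\end{proof}

\section{An application to groups}\label{Sec_groups}

Let $X$ be $\HH$-thick with $\HH$ additive, and let a group $G$ act on $X$ permuting the charts. Assume that the stabilizer $K$ of $0$ is transitive on the charts fixing $0$. Let $U$ be a subgroup which permutes the $\partial(-\Cf)$-charts transitively. In contrast to \cite[Section 9]{Hit09}, we do not ask $G$ to be transitive on $X$.

\begin{thm}
Let $t,t'\in G$ be such that $x=t.0$ and $x'=t'.0$ lie in $A$. Then
$$
Ut'K\cap KtK\neq\emptyset\iff x'\in\conv(\sW.x)\ \text{ and }\ x-x'\in Q.
$$
\end{thm}
\begin{proof}
The residue at $x$ is isomorphic to the one at $0$, so $x$ is special. The double cosets meet if and only if the orbits $U.x'=\rho^{-1}(x')$ and $K.x=r^{-1}(\sW.x)$ do. Now apply Theorem \ref{Thm_main}.
\end{proof}

\section{Loose ends}\label{Sec_loose}

We have no closed formula for $\Sigma(x)$ if $x$ is not special and $\HH$ is not dense. The proof of the inclusion ``$\subset$'' in Theorem \ref{Thm_dense} does not use density, but this inclusion can be strict.

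\begin{example}\label{Ex_discrete}
Let $X$ be as in Example \ref{Ex_counter}, with $B=\{\alpha,\beta\}$ and $\theta=\alpha+\beta$. For $0<\varepsilon<\frac12$ put $x=\theta+\varepsilon\alpha$ and $z=-(1-\varepsilon)\alpha$. Then $z\in x+Q$. The dominant conjugate of $z$ is $(1-\varepsilon)\theta$, so $z$ is an interior point of $P_1(x)=\conv(\sW.x)$.

Suppose that $z=\rho f(x)$ with $f(0)=0$. The minimal gallery from the fundamental alcove to $x$ crosses $H_{\theta,1}$, $H_{\alpha,1}$ and $H_{\theta,2}$ in this order. Hence $\phi_x$ is $u_0$ times a subproduct of $r_{\theta,1}r_{\alpha,1}r_{\theta,2}$. Of the eight subproducts only $r_{\alpha,1}r_{\theta,2}$ maps $x$ into $\sW.z$, namely to $(1-\varepsilon)\theta$. So $u_0=s_\alpha s_\beta$, and the direction changes from $u_0$ to $u_0s_\alpha>u_0$ at $H_{\alpha,1}$. This contradicts Proposition \ref{Prop_fold}(1). Thus $z\notin\Sigma(x)$.
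\end{example}

The second case left open is that of non-additive wall systems. By Theorem \ref{Thm_thick} this can occur in irreducible higher rank only in the types $B_n$ and $I_2(2^j)$, and then no subgroup of $\MS$ makes \eqref{Equ_conj} true for all special $x$. Sections \ref{Sec_retractions} and \ref{Sec_strings} still apply, and it would be interesting to find an explicit description of $\Sigma(x)$ in this case.

\end{document}
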